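\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Embedded minimal surfaces with free boundary]{A short existence proof for embedded minimal surfaces with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every compact Riemannian 3-manifold $M$ with boundary contains a smooth embedded minimal surface, either closed or with free boundary, which is properly embedded or stable. No assumption is made on the curvature of $M$ or $\partial M$. The proof studies the closest pair of sets on opposite sides of a mountain pass. It needs no tightening, no combinatorial covering argument and no gluing of replacements. This recovers, in dimension three, the form of M.~Li's existence theorem established by Li and Zhou. We do not obtain Li's original assertion that a properly embedded surface always exists, whose published proof has a known error. We prove it unless $M$ contains a stable solution touching $\partial M$, and we show by an example that this exception cannot be removed at the level of the one-parameter width.
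\end{abstract}
\maketitle

\tableofcontents

\section{Background and motivation}

Throughout, $(M^3,g)$ is a smooth compact connected Riemannian manifold with boundary, regarded as a domain in a closed manifold $\tilde M$. We are concerned with the following problem.

\begin{question}\label{Q}
Does $M$ always contain a properly embedded minimal surface which is either closed or meets $\partial M$ orthogonally along its boundary?
\end{question}

By a \emph{free boundary solution}, or simply a \emph{solution}, we mean a compact smoothly embedded surface $\Sigma\subset M$ of zero mean curvature whose boundary, possibly empty, lies in $\partial M$, and which is orthogonal to $\partial M$ along $\partial\Sigma$. It is \emph{properly embedded} if $\Sigma\cap\partial M=\partial\Sigma$. Otherwise it \emph{touches} $\partial M$. It is \emph{stable} if
\begin{equation}\label{stab}
\int_\Sigma \big(|\nabla^\perp\phi|^2-|A|^2|\phi|^2-\operatorname{Ric}(\phi,\phi)\big)-\int_{\partial\Sigma}\mathrm{II}(\phi,\phi)\ \ge\ 0
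\end{equation}
for every normal field $\phi$, whether or not $\phi$ vanishes at touching points. Here $A$ and $\mathrm{II}$ are the second fundamental forms of $\Sigma$ and $\partial M$, with $\mathrm{II}>0$ for a ball.

Struwe \cite{St} and Fraser \cite{Fr} constructed unstable minimal disks with free boundary by mapping methods. These disks need not be embedded or contained in $M$. Embedded surfaces come from the min-max theory of Almgren and Pitts \cite{Alm,Pi}; see also Colding and De Lellis \cite{CD}. It was adapted to convex boundaries by Gr\"uter and Jost \cite{GJ1} and by De Lellis and Ramic \cite{DR}.

Theorem 1.1 of M.~Li \cite{Li} asserts that the answer to Question \ref{Q} is always yes. However, Li and Zhou \cite[\S1.1]{LZ} point out that Lemma 3.5 of \cite{Li} is incorrect, because a limit of properly embedded stable solutions may touch $\partial M$. By developing the full Almgren--Pitts theory for relative cycles, they prove that $M$ contains a solution which is allowed to touch. Bellettini, Li, Parise and Sarnataro \cite{BLPS} extend this to all dimensions, again allowing touching. Guang, Li, Wang and Zhou \cite{GLWZ} obtain properly embedded solutions for generic metrics. To our knowledge, Question \ref{Q} is open for arbitrary metrics.

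We give a short proof of existence which also shows when properness can fail. Fix a smooth function $h$ on $M$ whose level sets all have area at most $\Lambda<\infty$. The restriction of a Morse function on $\tilde M$ will do.

\begin{theorem}\label{main}
The manifold $M$ contains a non-empty connected free boundary solution $\Sigma$ of area at most $\Lambda$, smooth up to its boundary, such that at least one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is properly embedded;
\item[(ii)] $\Sigma$ is stable.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The answer to Question \ref{Q} is yes in each of the following cases:
\begin{itemize}
\item[(a)] no stable solution of area at most $\Lambda$ touches $\partial M$;
\item[(b)] $\partial M$ is weakly mean convex and none of its components is a stable minimal surface;
\item[(c)] $H^1(M;\mathbb Z_2)\ne0$.
\end{itemize}
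\end{corollary}

Case (c) is the classical minimizing case and is included for completeness. Theorem \ref{main} contains the existence theorem of \cite{LZ} in dimension three. It falls short of Theorem 1.1 of \cite{Li} as printed, since the surface in (ii) may touch $\partial M$. We also do not treat the genus bound of \cite{Li}. The next result shows that a properly embedded solution cannot in general be found at or below the one-parameter width.

\begin{theorem}\label{ex}
There are $M$ and $h$ with $\Lambda=1$ such that every non-empty properly embedded solution in $M$ has area greater than $1$.
\end{theorem}

In particular, the convergence theorem behind Li's assertion (Theorem 4.7 in the arXiv version of \cite{Li}) is false as stated. Li and Zhou conjectured that min-max solutions are forced to touch in some Euclidean domain \cite[\S1.1]{LZ}. Our example is Riemannian.

The proof of Theorem \ref{main} runs as follows. Just below the mountain pass level, the sets of bounded perimeter split into two compact families. We take a closest pair of sets, one from each family. Suppose that both can lose a definite amount of perimeter away from a point $p$. This saving pays for any surgery near $p$, which forces the limit of the pair to minimize perimeter near $p$. If this happens at every $p$, the limit is a properly embedded solution. If it fails at some $p$, then minimizing away from $p$ produces a stable solution, with a removable singularity at $p$.

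Several ideas are borrowed. Playing deformations in disjoint regions against each other, and minimizing among sets reachable in small steps, are due to Almgren and Pitts \cite{Alm,Pi}. Cut-and-paste arguments for one-parameter families of sets are used by Chambers and Liokumovich \cite{CL} and by Chodosh, Liokumovich and Spolaor \cite{CLS}. Using instability to pay for a local surgery appears in Ketover, Marques and Neves \cite{KMN} and in Bellettini \cite{Be}. The removal of the singular point follows the usual pattern \cite{CD,Li,ACS}. What we have not seen elsewhere is the closest pair, and the observation that the resulting dichotomy makes the regularity theory of almost minimizing varifolds unnecessary for existence.

No min-max theorem is quoted. Beyond standard facts about perimeter and elliptic equations, the proof of Theorem \ref{main} uses three published results: interior regularity of perimeter minimizers, flatness of complete stable minimal surfaces in $\R^3$, and the regularity theorem of Allard and Gr\"uter--Jost.

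Section 2 proves Theorem \ref{ex} and is independent of the rest. Section 3 collects preliminaries. Section 4 constructs the closest pairs and reduces Theorem \ref{main} to three propositions, proved in Sections 5, 6 and 7. Section 8 proves Corollary \ref{cor}. The appendix proves three standard lemmas.

\section{An example}

Let $(T,g_T)$ be the flat torus $\R^2/\mathbb Z^2$. For small $\kappa>0$ put
\[
M=T\times[0,12],\qquad g=du^2+f(u)^2g_T,\qquad f^2=1-\kappa u^4 ,
\]
and take $h=u$, so that $\Lambda=1$. The bottom torus $\{u=0\}$ is a stable solution of area $1$ lying in $\partial M$. Properly embedded solutions exist by Corollary \ref{cor}(c). We show that their areas exceed $1$.

\begin{proof}[Proof of Theorem \ref{ex}]
Suppose that for a sequence $\kappa\to0$ there are connected properly embedded solutions $\Sigma$ of area at most $1$. On $\Sigma$ we have
\[
\Delta u=(f'/f)(2-|\nabla u|^2),
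\]
which is negative where $u>0$. So $u$ has no interior minimum, and $\Sigma$ meets the bottom.

By monotonicity, for small $\kappa$, a minimal surface which passes through the center of a ball of radius $1/4$ and has no boundary there has area at least $1/10$ in that ball. Applying this at the heights $1,\dots,11$ shows that $\Sigma$ misses the top. Applying it to the reflection of $\Sigma$ across $\{u=0\}$ shows that $\cH^2(\Sigma)\ge1/20$.

Let $F'=f$, so that $\Delta F(u)=2f'=-4\kappa u^3/f$ on $\Sigma$. Let $\ell$ be the length of $\partial\Sigma$. Integrating $\Delta F$ and $u\Delta F$ gives
\[
\ell=4\kappa\int_\Sigma \frac{u^3}{f},\qquad \int_\Sigma f|\nabla u|^2=4\kappa\int_\Sigma\frac{u^4}{f}.
\]
Put $I=\kappa\int_\Sigma u^4>0$. Then $4I\le\int|\nabla u|^2\le C\kappa$, and $\ell^2\le C\kappa I$ by Cauchy--Schwarz. The projection $\pi:\Sigma\to(T,g_T)$ has Jacobian
\[
f^{-2}\sqrt{1-|\nabla u|^2}\le1+\tfrac32\kappa u^4-\tfrac12|\nabla u|^2 .
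\]
Hence $\pi(\Sigma)$ has area at most $1-I/2$. The components of $\partial\Sigma$ are short, so they bound disks in the bottom torus of total area at most $\ell^2$. Let $D$ be the mod $2$ sum of these disks. If the cycle $\Sigma+D$ is homologous to $T$ mod $2$, then its projection covers $T$, so
\[
1\le 1-I/2+C\kappa I .
\]
This is impossible for small $\kappa$.

It remains to identify the homology class. In the flat metric of $T\times\R$, the total first variation of $\Sigma$ tends to $0$, and so does $\int|\nabla u|^2$. By Allard's compactness theorem \cite{All}, a subsequence converges to a stationary integral varifold with horizontal tangent planes. This is a sum of horizontal tori. Its mass lies in $[1/20,1]$, so it is one torus with multiplicity one. White \cite[Theorem 3.3]{Wh} proves that if integral varifolds converge with locally bounded first variation and their mod $2$ boundaries converge, then the associated mod $2$ chains converge to the chain of the limit. Thus $\Sigma+D$ converges to a horizontal torus in the flat topology mod $2$, and is homologous to it for small $\kappa$.
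\end{proof}

\section{Definitions and preliminaries}

Open sets are relatively open in $M$, so they may meet $\partial M$.

\subsection{Sets of finite perimeter}

We identify measurable subsets of $M$ which differ by a null set, and use the distance $|E\sd F|$, where $|\cdot|$ is volume. Let $\mu_E$ be the perimeter measure of $E$ in the interior of $M$, viewed as a measure on $M$. Put
\[
P(E)=\mu_E(M),\qquad K_c=\{E:P(E)\le c\}.
\]
Thus area on $\partial M$ is not counted. We use the following standard facts \cite{Ma}.

\begin{itemize}
\item[(P1)] $K_c$ is compact and $P$ is lower semicontinuous. If $E_k\to E$ and $\mu_{E_k}\rightharpoonup\mu$, then $\mu_E\le\mu$.
\item[(P2)] There is $c_0>0$ such that $P(E)\ge c_0$ whenever $|M|/4\le|E|\le3|M|/4$.
\item[(P3)] We have $\mu_E\le\cH^2$. If $E=F$ in an open set, then $\mu_E=\mu_F$ there.
\item[(P4)] Let $u$ be Lipschitz, and let $G_t$ equal $F$ on $\{u<t\}$ and $E$ elsewhere. For almost every $t$,
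\[
P(G_t)\le\mu_F(\{u<t\})+\mu_E(\{u>t\})+\cH^2\big(\{u=t\}\cap(E\sd F)\big).
\]
By (P3), this holds for every $t$ if the last term is replaced by $\cH^2(\{u=t\})$.
\end{itemize}

\subsection{Balls and half-balls}

Given $p\in M$, choose coordinates $x$ centered at $p$. We take normal coordinates if $p\notin\partial M$, and Fermi coordinates with $M=\{x_3\ge0\}$ if $p\in\partial M$. Write
\[
B_r=B_r(p)=\{|x|<r\},\qquad S_r=\{|x|=r\},\qquad X=\textstyle\sum_i x_i\partial_i .
\]
There is $r_0=r_0(p)>0$ such that the following hold on $\overline B_{r_0}$.
\begin{itemize}
\item The fields $X$ and $\nabla|x|^2$ are tangent to $\partial M$.
\item The function $|x|^2$ is strictly convex, and $\cH^2(S_r)\le Cr^2$.
\item For every $2$-plane $\Pi$ we have $\Div_\Pi X=2+O(|x|)\ge1$.
\end{itemize}
By (P4), the continuous path $t\mapsto G\setminus B_t$ satisfies
\begin{equation}\label{ball}
P(G\setminus B_t)\le\mu_G(M\setminus B_t)+Ct^2\le P(G)+Ct^2 .
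\end{equation}

A \emph{solution in an open set $U$} is defined as in Section 1, except that it is only required to be a closed subset of $U$, and stability refers to compactly supported fields. On such a surface $|x|^2$ is strictly subharmonic in $B_{r_0}$, with zero conormal derivative along $\partial\Sigma$. By the maximum principle and Hopf's lemma,
\begin{equation}\label{mp}
|x|\text{ has no local maximum on }\Sigma\cap B_{r_0}.
\end{equation}

\subsection{Minimizers and stable solutions}

A set $G$ \emph{minimizes perimeter in $U$} if $P(G)\le P(Z)$ whenever $Z=G$ outside a compact subset of $U$. It is a \emph{local minimizer in $U$} if there is $\theta>0$ such that $P(G)\le P(Z)$ whenever $Z=G$ outside $U$ and $|G\sd Z|<\theta$. A local minimizer in $U$ minimizes perimeter in a neighborhood of each point of $U$.

The next three lemmas are known; see Gr\"uter \cite{Gr} and Guang, Li and Zhou \cite{GLZ}. Appendix A proves them in the form we need.

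\begin{lemma}\label{reg}
If $G$ minimizes perimeter near each point of $U$, then $\mu_G$ is, in $U$, the area measure of a two-sided properly embedded solution in $U$. If $G$ is a local minimizer in $U$, this solution is stable.
\end{lemma}

\begin{lemma}\label{curv}
There is $C=C(M)$ such that every two-sided, stable, properly embedded solution in $U$ satisfies $|A|(y)\le C/\min\{1,\dist(y,M\setminus U)\}$.
\end{lemma}

\begin{lemma}\label{cpt}
Let $\Sigma_j$ be solutions in $U$, for metrics converging smoothly, with area and $|A|$ uniformly bounded on compact sets. Then a subsequence converges smoothly on compact sets, with finite multiplicity, to a possibly empty solution in $U$. The limit is stable if the $\Sigma_j$ are.
\end{lemma}

The limit in Lemma \ref{cpt} may touch $\partial M$. We also need the following result.

\begin{theorem}[Allard \cite{All}; Gr\"uter--Jost \cite{GJ2}]\label{allard}
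Let $V$ be an integer rectifiable $2$-varifold in a neighborhood of $p\in\R^N$.
\begin{itemize}
\item[(a)] If $V$ has bounded generalized mean curvature and density $1$ at $p$, then its support is a $C^{1,\alpha}$ disk near $p$.
\item[(b)] Let $S$ be a smooth hypersurface through $p$. Suppose that $V$ lies on one side of $S$, gives no mass to $S$, has bounded generalized mean curvature with respect to vector fields tangent to $S$, and has density $1/2$ at $p$. Then near $p$ its support is a $C^{1,\alpha}$ half-disk meeting $S$ orthogonally along its boundary.
\end{itemize}
\end{theorem}

\section{The min-max construction}

If some local minimizer in $M$ has perimeter in $(0,\Lambda]$, then Lemma \ref{reg} already gives Theorem \ref{main}(i). In Sections 4--6 we therefore assume that
\begin{equation}\label{nomin}
\text{no local minimizer in $M$ has perimeter in }(0,\Lambda].
\end{equation}

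\subsection{Chains}

A \emph{$\delta$-chain} is a finite sequence of sets in which consecutive members are at distance less than $\delta$.

\begin{lemma}\label{split}
For $0<\delta\le|M|/4$ there are $c\in[c_0,\Lambda]$ and a partition $K_c=\cA\sqcup\cB$ into non-empty compact sets such that $0<\dist(\cA,\cB)<2\delta$.
\end{lemma}

\begin{proof}
Let $w$ be the infimum of those $c$ for which $K_c$ contains a $\delta$-chain from $\emptyset$ to $M$. The sets $\{h<t\}$ provide such a chain in $K_\Lambda$. With (P2), this gives $c_0\le w\le\Lambda$.

In a shortest $\delta$-chain, non-consecutive members are at distance at least $\delta$. Since $K_\Lambda$ is compact, the length of a shortest chain in $K_c$ is bounded independently of $c\le\Lambda$. Passing to a limit, we find a finite sequence in $K_w$ from $\emptyset$ to $M$ with steps at most $\delta$. By \eqref{nomin}, each member of perimeter $w$ can be replaced by a set of smaller perimeter at distance less than $\delta/2$. The result is a $2\delta$-chain from $\emptyset$ to $M$ in $K_c$ for some $c<w$. By (P2), $c\ge c_0$.

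Let $\cA$ consist of the endpoints of $\delta$-chains in $K_c$ starting at $\emptyset$, and put $\cB=K_c\setminus\cA$. Since $c<w$, we have $M\in\cB$. By definition $\dist(\cA,\cB)\ge\delta$, so both families are compact. The $2\delta$-chain passes from $\cA$ to $\cB$, so $\dist(\cA,\cB)<2\delta$.
\end{proof}

\subsection{Closest pairs}

Put $\eta=\dist(\cA,\cB)$. An $\eta$-chain or a continuous path in $K_c$ cannot pass between $\cA$ and $\cB$. A \emph{closest pair} is a pair $E\in\cA$, $F\in\cB$ with $|E\sd F|\le\eta$. One exists by compactness.

\begin{lemma}\label{pair}
Every closest pair $(E,F)$ satisfies
\begin{itemize}
\item[(a)] $P(E)=P(F)=c$;
\item[(b)] $\left|\int u\,d\mu_E-\int u\,d\mu_F\right|\le\eta\sup|\nabla u|$ for all $u\in C^\infty(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $E\cap F\subset G\subset E\cup F$ and $G\ne E,F$. Then $G$ is at distance less than $\eta$ from both $E$ and $F$. It therefore lies in neither $\cB$ nor $\cA$, so $P(G)>c$.

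Apply this to the set equal to $F$ in $B_r(q)$ and to $E$ elsewhere, where $q$ is a density point of $E\sd F$ and $r$ is small. By (P4),
\[
c<P(E)+\mu_F(B_r(q))+Cr^2 .
\]
Letting $r\to0$ gives $P(E)=c$. By symmetry $P(F)=c$.

It follows that the sets $G_t$ of (P4) satisfy $P(G_t)\ge c=\mu_F(M)$. Hence, for almost every $t$,
\[
\mu_F(\{u>t\})-\mu_E(\{u>t\})\le\cH^2\big(\{u=t\}\cap(E\sd F)\big).
\]
Integrate in $t$, using (a) on the left and the coarea formula on the right. This gives $\int u\,d\mu_F-\int u\,d\mu_E\le\eta\sup|\nabla u|$. Exchanging $E$ and $F$ proves (b).
\end{proof}

\subsection{Convergence of closest pairs}

Apply Lemma \ref{split} with $\delta\to0$. We obtain levels $c_k$, partitions $K_{c_k}=\cA_k\sqcup\cB_k$, distances $\eta_k\to0$ and closest pairs $(E_k,F_k)$. By (P1) and Lemma \ref{pair}, after passing to a subsequence,
\[
E_k,F_k\to\Omega,\qquad \mu_{E_k},\mu_{F_k}\rightharpoonup\mu\ge\mu_\Omega,\qquad c_k\to m=\mu(M)\in[c_0,\Lambda].
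\]

For $G\in K_{c_k}$ and an open set $U$, consider the $\eta_k$-chains in $K_{c_k}$ which start at $G$ and whose members all equal $G$ outside $U$. Let $\cD_k(G,U)$ be the set of their endpoints.

\begin{definition}
An open set $U$ is \emph{flexible} if there is $\epsilon>0$ such that, for all large $k$, both $\cD_k(E_k,U)$ and $\cD_k(F_k,U)$ contain sets of perimeter at most $c_k-\epsilon$. Otherwise $U$ is \emph{rigid}.
\end{definition}

Theorem \ref{main} is a consequence of three propositions.

\begin{proposition}\label{flex}
Suppose that $M\setminus\overline B_r(p)$ is flexible for some $r\in(0,r_0)$. Then, for some $\rho>0$, the set $\Omega$ minimizes perimeter in $B_\rho(p)$, and $\mu_\Omega=\mu$ there.
\end{proposition}

\begin{proposition}\label{rigid}
Suppose that $M\setminus\overline B_r(p)$ is rigid for every $r\in(0,r_0)$. Then there is a non-empty stable solution in $M\setminus\{p\}$ of area at most $\Lambda$, with $|A|\le C/|x|$ near $p$.
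\end{proposition}

\begin{proposition}\label{remove}
Let $\Sigma$ be a solution in $M\setminus\{p\}$ of finite area, with $|A|\le C/|x|$ near $p$. Then its closure is a solution in $M$, which is stable if $\Sigma$ is.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If Proposition \ref{flex} applies at every $p\in M$, then $\Omega$ minimizes perimeter near every point and $P(\Omega)=m\in(0,\Lambda]$. Lemma \ref{reg} gives a non-empty properly embedded solution of area $m$. Otherwise Propositions \ref{rigid} and \ref{remove} apply at some $p$ and give a non-empty stable solution of area at most $\Lambda$. In either case we take a connected component.
\end{proof}

\section{Existence of properly embedded solutions}

In this section the perimeter saved away from $p$ is spent on a surgery near $p$.

\begin{proof}[Proof of Proposition \ref{flex}]
Let $U=M\setminus\overline B_r$, and let $\epsilon$ be as in the definition of flexibility. By the coarea formula, after passing to a subsequence, almost every $\rho\in(0,r)$ satisfies
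\[
\cH^2\big(S_\rho\cap(E_k\sd\Omega)\big)+\cH^2\big(S_\rho\cap(F_k\sd\Omega)\big)\to0 .
\]
Fix such a $\rho$ at which (P4), with $u=|x|$, holds for all the pairs $(E_k,\Omega)$ and $(F_k,\Omega)$. Take it so small that $C\rho^2\le\epsilon$ in \eqref{ball}.

Let $Z$ equal $\Omega$ outside a compact subset of $B_\rho$. We claim that
\begin{equation}\label{claim}
\mu(B_\rho)\le\mu_Z(B_\rho).
\end{equation}
This suffices. Indeed, taking $Z=\Omega$ and using $\mu_\Omega\le\mu$ gives $\mu_\Omega=\mu$ on $B_\rho$. Then \eqref{claim} says that $\Omega$ minimizes perimeter in $B_\rho$.

Suppose that \eqref{claim} fails. For any set $G$ put $G^Z=(Z\cap B_\rho)\cup(G\setminus B_\rho)$. By (P4) and the choice of $\rho$,
\[
\limsup_{k\to\infty}\big(P(E_k^Z)-P(E_k)\big)\le\mu_Z(B_\rho)-\mu(B_\rho)<0,
\]
and the same holds for $F_k$. Fix a large $k$. By (P3), the difference $P(G^Z)-P(G)$ depends only on $G\cap B_r$. Therefore
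\begin{equation}\label{gain}
P(G^Z)<P(G)\quad\text{whenever $G$ agrees with $E_k$ or with $F_k$ on $B_r$.}
\end{equation}

By flexibility there is an $\eta_k$-chain $E_k=G_0,\dots,G_n$ in $K_{c_k}$, unchanged on $B_r$, with $P(G_n)\le c_k-\epsilon$. We join $E_k$ to $E_k^Z$ in four stages.
\begin{enumerate}
\item Follow the chain from $G_0$ to $G_n$.
\item Follow the path $G_n\setminus B_t$ as $t$ increases from $0$ to $\rho$. It ends at $G_n\setminus B_\rho=G_n^Z\setminus B_\rho$.
\item Follow the path $G_n^Z\setminus B_t$ as $t$ decreases from $\rho$ to $0$.
\item Follow the $\eta_k$-chain $G_n^Z,\dots,G_0^Z=E_k^Z$.
\end{enumerate}
In stages (2) and (3) the perimeter is at most $P(G_n)+\epsilon\le c_k$, by \eqref{ball} and \eqref{gain}. In stage (4) it is less than $c_k$, by \eqref{gain}. We never leave $K_{c_k}$, so $E_k^Z\in\cA_k$.

The same argument gives $F_k^Z\in\cB_k$. Since $|E_k^Z\sd F_k^Z|\le|E_k\sd F_k|$, these two sets form a closest pair. But $P(E_k^Z)<c_k$, contradicting Lemma \ref{pair}(a).
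\end{proof}

\section{Existence of stable solutions}

We first check that the closest pairs do not collapse to a point.

\begin{lemma}\label{atom}
For every $p\in M$ we have $\mu(\{p\})<m$.
\end{lemma}

\begin{proof}
Otherwise $\mu$ is concentrated at $p$. Put $B=B_{r_0/2}$. Let $\psi_t$ be the flow of a vector field tangent to $\partial M$ and equal to $-X$ on $B$. Then $\psi_t(x)=e^{-t}x$ on $B$. Since $\Div_\Pi X\ge1$ there, every set $G$ satisfies
\begin{equation}\label{flow}
P(\psi_tG)\le e^{-t}\mu_G(B)+e^{Ct}\mu_G(M\setminus B)\qquad(0\le t\le1).
\end{equation}

Fix a small $\rho$, then a large $k$, and let $G$ be $E_k$ or $F_k$. The right side of \eqref{flow} is convex in $t$. It equals $c_k$ at $t=0$ and is at most $m/2$ at $t=1$. So the path $\psi_tG$ stays in $K_{c_k}$, and $P(\psi_1G)\le m/2$.

Continue along $\psi_1G\setminus B_t$ for $0\le t\le\rho/e$. By \eqref{ball} the perimeter stays below $3m/4<c_k$, and we arrive at $\psi_1(G\setminus B_\rho)$. Finally follow $\psi_t(G\setminus B_\rho)$ as $t$ decreases from $1$ to $0$. Along this path the perimeter is at most
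\[
e^C\big(\mu_G(M\setminus B_\rho)+C\rho^2\big)<m/2 .
\]
Hence $E_k\setminus B_\rho\in\cA_k$ and $F_k\setminus B_\rho\in\cB_k$. They form a closest pair with perimeters less than $c_k$, contradicting Lemma \ref{pair}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $r_j\downarrow0$ and $U_j=M\setminus\overline B_{r_j}$. By rigidity, there are arbitrarily large $k$ for which one of $E_k,F_k$, call it $G$, has $P>c_k-1/j$ throughout $\cD_k(G,U_j)$. Choose such a $k$ so large that
\[
c_k\ge m-1/j,\qquad \mu_G(\overline B_{r_j})\le\mu(\overline B_{r_j})+1/j .
\]

The family $\cD_k(G,U_j)$ contains every set of $K_{c_k}$ which equals $G$ outside $U_j$ and is at distance less than $\eta_k$ from one of its members. Hence it is compact, and a set $G_j$ minimizing $P$ on it is a local minimizer in $U_j$. By Lemma \ref{reg}, $G_j$ determines a two-sided, stable, properly embedded solution $\Sigma_j$ in $U_j$ of area at most $\Lambda$. Since $G_j=G$ in $B_{r_j}$, (P3) gives
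\[
\cH^2(\Sigma_j)\ge P(G_j)-\mu_G(B_{r_j})-\cH^2(S_{r_j})\ge m-\mu(\overline B_{r_j})-3/j-Cr_j^2 .
\]
The right side tends to $m-\mu(\{p\})>0$, so $\Sigma_j$ is non-empty for large $j$.

If $\Sigma_j$ were contained in $B_{r_0}$, then $|x|$ would attain a maximum on it, contrary to \eqref{mp}. Thus $\Sigma_j$ meets the compact set $M\setminus B_{r_0}$. By Lemmas \ref{curv} and \ref{cpt} and a diagonal argument, a subsequence converges to a stable solution in $M\setminus\{p\}$ with the stated bounds. The limit meets $M\setminus B_{r_0}$, so it is non-empty.
\end{proof}

\section{Regularity at the puncture}

\begin{proof}[Proof of Proposition \ref{remove}]
We may assume that $p$ lies in the closure of $\Sigma$. By \eqref{mp}, $\Sigma$ then meets $S_r$ for every small $r$. Put $a(r)=\cH^2(\Sigma\cap B_r)$.

\emph{Step 1: monotonicity.} Let $\zeta=\zeta(|x|)$ be Lipschitz and supported in $B_{r_0}$. The field $\zeta X$ is tangent to $\partial M$. Cutting it off at distance $\sigma$ from $p$ changes the integral of its divergence by at most $Ca(2\sigma)$, which tends to $0$. Hence $\int_\Sigma\Div_\Sigma(\zeta X)=0$.

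Letting $\zeta$ approximate the indicator of $B_r$ gives $(2-Cr)a\le r(1+Cr)a'$ in the sense of distributions. So $e^{C'r}a(r)/r^2$ is non-decreasing for small $r$, and $a(r)/r^2$ has a finite limit as $r\to0$.

\emph{Step 2: tangent cones.} By Step 1 and Lemma \ref{cpt}, any sequence of dilations of $\Sigma$ at scales tending to $0$ has a subsequence converging smoothly away from the origin. The limit is a non-empty solution in punctured Euclidean space or half-space. Counted with multiplicity, it has constant area ratio. The identity of Step 1 then forces $X$ to be tangent to it, so it is a cone.

Each component of its link is either a great circle, or a half great circle orthogonal to the boundary of the hemisphere. Any two such curves meet, and the link is embedded. So the cone is a single plane, or a single half-plane orthogonal to the boundary.

It follows that, for some $\rho>0$, the function $|x|$ has no critical points on $\Sigma\cap\overline B_\rho$ or on $\partial\Sigma\cap\overline B_\rho$. Thus $\Sigma\cap B_\rho$ has finitely many components. Each component $\Gamma$ meets every $S_r$ in a single curve, which is closed for all $r$ or an arc for all $r$. Along a convergent sequence of dilations, this curve is a connected embedded graph, a priori multivalued, over the link. The link is two-sided, so the graph has one sheet. Hence $\Gamma$ has density $1$ at $p$ in the closed case, and density $1/2$ in the arc case. In the arc case it meets $\partial M$ near $p$ only along $\partial\Gamma$.

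\emph{Step 3: smoothness.} Embed $\tilde M$ isometrically in $\R^N$. Let $S$ be the preimage of $\partial M$ under the nearest point projection onto $\tilde M$. Then $\Gamma$ has bounded mean curvature in $\R^N$ and meets $S$ orthogonally along $\partial\Gamma$. Since $a(\sigma)/\sigma\to0$, a cutoff shows that $p$ contributes nothing to the first variation. Theorem \ref{allard}(a) applies in the closed case, and (b) applies in the arc case. So $\Gamma\cup\{p\}$ is $C^{1,\alpha}$, and it is a smooth solution near $p$ by Schauder theory.

By Step 2, two different components would have the same tangent plane or half-plane at $p$. They would then be ordered minimal graphs meeting only at $p$. The strong maximum principle excludes this for disks, and Hopf's lemma excludes it for half-disks. Hence $\Sigma\cup\{p\}$ is a smooth embedded solution. Finally, \eqref{stab} extends across $p$ by a logarithmic cutoff.
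\end{proof}

\section{Conditions for properness}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (a) is immediate from Theorem \ref{main}.

In case (b), suppose that the surface $\Sigma$ of Theorem \ref{main} touches $\partial M$, so that it is stable. The touching set is closed, since $\Sigma$ is transverse to $\partial M$ along $\partial\Sigma$. It is open in $\Sigma$ by the strong maximum principle. So $\Sigma$ is a component of $\partial M$, contrary to the hypothesis.

In case (c), let $M'$ be a connected double cover of $M$, with deck involution $\tau$. Consider the sets $G\subset M'$ of finite perimeter with $\tau G=M'\setminus G$. One is obtained by choosing a lift of each $3$-simplex of a smooth triangulation. By (P1) and (P2), some $G$ minimizes perimeter in this class, and $P(G)>0$.

A modification of $G$ in a small ball $B$, together with the complementary modification in $\tau B$, stays in the class and changes the perimeter by twice as much. So $G$ minimizes perimeter in $B$. By Lemma \ref{reg}, it determines a non-empty $\tau$-invariant properly embedded solution in $M'$, which descends to $M$.
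\end{proof}

\appendix

\section{Proofs of Lemmas \ref{reg}--\ref{cpt}}

\begin{proof}[Proof of Lemma \ref{reg}]
We use the following interior theorem \cite[Theorem 1.1]{Si}. For a H\"older continuous Riemannian metric on an open subset of $\R^3$, a set which minimizes perimeter in small balls is bounded by an embedded $C^{1,\alpha}$ surface.

Near a point of $\partial M$, reflect both the metric and $G$ across $\{x_3=0\}$ in Fermi coordinates. The doubled metric is Lipschitz, and the doubled set has no perimeter on the mirror. Each half of a competitor for the doubled set gives a competitor for $G$. So the doubled set minimizes perimeter, and its boundary is a $C^{1,\alpha}$ surface.

At a point of the mirror, the inner normal of this surface is invariant under the reflection, and is therefore tangent to the mirror. Thus the half in $M$ is properly embedded and orthogonal to $\partial M$. It is stationary under flows tangent to $\partial M$. Locally it is therefore a $C^{1,\alpha}$ weak solution of the minimal surface equation with the conormal boundary condition, and it is smooth by Schauder theory. It is two-sided because it bounds $G$.

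Every compactly supported normal field on this surface extends to a vector field tangent to $\partial M$ and supported in $U$. If $G$ is a local minimizer, the second variation along its flow gives \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curv}]
Suppose the estimate fails along surfaces $\Sigma_j$ in $U_j$ at points $y_j$. Let $2R_j=\min\{1,\dist(y_j,M\setminus U_j)\}$. Choose $z_j\in\Sigma_j$ maximizing $|A|(z)(R_j-\dist(z,y_j))$, and rescale so that $|A|(z_j)=1$. The rescaled surfaces satisfy $|A|\le2$ on balls about $z_j$ whose radii tend to infinity.

They subconverge smoothly, as pointed immersions, to a complete two-sided stable minimal surface in $\R^3$ with $|A|=1$ at the base point. If the limit has boundary, it meets a plane orthogonally along it, and we double it by reflection. The double is stable, since its second variation is the sum of those of the two halves. But a complete two-sided stable minimal surface immersed in $\R^3$ is a plane \cite{dCP,FS}. This is a contradiction.
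\end{proof}

\begin{proof}[Proof of Lemma \ref{cpt}]
Fix a compact subset of $U$. There the curvature bound covers $\Sigma_j$ by pieces of definite size. Each is a minimal graph in $\tilde M$ over a disk or, near $\partial\Sigma_j$, over a half-disk with the free boundary condition. The area bound limits the number of pieces needed. By Schauder estimates, the pieces subconverge smoothly to minimal disks and half-disks contained in $M$.

A limit disk cannot meet a limit half-disk at a point of $\partial M$. Such a disk is tangent to $\partial M$ there, so the approximating half-disk, which starts on $\partial M$ and leaves it orthogonally, would cross the approximating disk. In all other cases, two limit pieces with a common point are tangent and locally ordered, because $\Sigma_j$ is embedded. They coincide near that point by the maximum principle or Hopf's lemma. So the limit is an embedded solution.

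Finally, a compactly supported normal field on a component of the limit lifts to the sheets of $\Sigma_j$. Hence \eqref{stab} passes to the limit.
\end{proof}

\end{document}
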